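\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\no}{\noindent}
\newcommand{\g}[1]{\mathsf{#1}}
\newtheorem{theorem}{Theorem}

\title{Quaternionic manifolds with K\"ahler twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compact quaternionic manifolds, and in particular QKT manifolds,
whose twistor spaces admit a K\"ahler metric. No Einstein metric or contact
structure is assumed. In every dimension $4n\geq 8$ we show that such a
manifold is a Wolf space unless its Swann bundle has the largest possible
holonomy, $SL(n+1,\bH)$. In dimension twelve we show that it is a Wolf space
as soon as the bundle $Q$ of almost complex structures has $p_1(Q)^3\geq 7$.
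This leaves eight low-degree possibilities for the Hilbert polynomial, which
we have not been able to exclude. None of them can occur on a manifold
homeomorphic to a Wolf space, so every twelve-dimensional Wolf space carries
exactly one quaternionic structure with K\"ahler twistor space.
\end{abstract}

\section{Introduction}

A quaternionic structure on a manifold $M$ of dimension $4n\geq 8$ is a rank
three bundle $Q\subset \mathrm{End}(TM)$ which is preserved by some
torsion-free connection and is locally spanned by endomorphisms with
\begin{equation}
J_rJ_s=-\delta_{rs}+\epsilon_{rs}{}^tJ_t\ .
\end{equation}
Its twistor space is the sphere bundle $\pi:Z\to M$ of $Q$, a complex manifold
of dimension $2n+1$ \cite{sal86}. Quaternionic K\"ahler (QK) manifolds are
quaternionic, and so are their analogues with torsion, the QKT manifolds
\cite{hop,iva}. The compact symmetric QK manifolds of positive curvature are the
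Wolf spaces \cite{wolf}. Their twistor spaces are the adjoint varieties of the
simple Lie algebras.

Opfermann and Papadopoulos \cite{op} constructed many homogeneous QKT manifolds
besides the Wolf spaces. They also showed that the twistor space of a QKT
manifold is always K\"ahler with torsion, and that the sufficient condition of
\cite{hop} for it to be K\"ahler fails for their examples with torsion. This
raises the following question: \emph{is a compact quaternionic manifold with
K\"ahler twistor space necessarily a Wolf space?}

In dimension four the answer is yes, by a theorem of Hitchin \cite{hit}. In
higher dimensions the question contains the LeBrun--Salamon conjecture
\cite{ls}, which is the case of a positive QK metric. That conjecture was proved
in dimension eight in \cite{ps}, in dimensions twelve and sixteen in \cite{bww},
and recently up to dimension $56$ in \cite{dgls} and in general in
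\cite{oai,hlw}. All these proofs use the Einstein metric on $M$ or the
holomorphic contact structure on $Z$. Neither is available for a general
quaternionic manifold. For these, Pantilie \cite{pan} has characterized
$\bH P^n$ and $Gr_2(\bC^{n+2})$.

Here we treat the case left open in \cite{pan}. In every dimension we prove
that $M$ is a Wolf space unless the Obata connection of its Swann bundle has
holonomy exactly $SL(n+1,\bH)$ (Theorem \ref{main1}). The last step of this
proof uses the classification of contact Fano manifolds in \cite{oai}. In
dimension twelve we prove, without that classification and without any
assumption on holonomy or symmetry, that $M$ is a Wolf space if
\begin{equation}
p_1(Q)^3[M]\geq 7
\end{equation}
(Theorem \ref{main2}), or if it is homeomorphic to a Wolf space (Theorem
\ref{main3}). For comparison, the three Wolf spaces of this dimension have
$p_1(Q)^3=28$, $35$ and $64$. These results fall short of a full answer to the
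question, even in dimension twelve.

Two of our tools come from the QK literature. Symmetries were first obtained from
index formulae in \cite{sal82}, and Hodge--Riemann inequalities are combined with
such formulae in \cite{dgls}. The comparison of extremal fixed components with
root spaces is taken from \cite{bww}. In those papers the vector fields are
the sections of the contact line bundle. We have to work with the tangent bundle
itself, and to prove that the symmetry group is compact.

Section two collects the facts we need about twistor spaces. In section three
we show that the Swann bundle is irreducible. In section four we study
symmetries and determine the holonomy. Section five deals with dimension twelve,
and section six describes what remains open.

\section{Twistor spaces and Swann bundles}

Let $M$ be a compact connected quaternionic manifold of dimension $4n\geq 8$.
The following facts are standard \cite{sal86,joy,pps,arm}.

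\begin{description}
\item[(i)] The fibres of $\pi$, the twistor lines, are rational curves with
normal bundle $\cO(1)^{2n}$. The antipodal map $\sigma$ is antiholomorphic.
The complex manifold $Z$ with $\pi$ and $\sigma$ determines the quaternionic
structure. Every $\sigma$-invariant small deformation of a twistor line is a
twistor line. So if $G$ is the identity component of the automorphism group
of $M$, then $\g{g^c}=H^0(Z,TZ)$.

\item[(ii)] There is a holomorphic line bundle $L$ with $L^{n+1}=K_Z^{-1}$,
which as a smooth bundle is the tangent bundle along the fibres. A
quaternion-hermitian metric on $M$ and a splitting give isomorphisms of
\emph{smooth} complex bundles
\begin{equation}
TZ\cong L\oplus W\ ,\qquad W\cong W^*\otimes L\ .
\label{smooth}
\end{equation}
They can be chosen equivariant under any compact subgroup of $G$.

\item[(iii)] The Swann bundle $\cU\to M$ has fibre $\bH^*/\{\pm1\}$ and a natural
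hyper-complex structure $I,J$. Its Obata connection $\nabla$, the torsion-free
connection preserving $I$ and $J$, is real analytic and has holonomy in
$SL(n+1,\bH)$. The curvature two-form $R$ is invariant under $I$ and $J$. The
generator $\xi$ of the dilations satisfies
\begin{equation}
\nabla\xi=\mathrm{id}\ .
\label{euler}
\end{equation}
The complex manifold $(\cU,I)$ is $L^{-1}$ minus its zero section. The fibres of
$\cU\to Z$ are generated by $\xi$ and $I\xi$, and the flow of $I\xi$ has
period $\pi$.
\end{description}

We write $V=T^{1,0}_I\cU$ and $\varepsilon=\xi^{1,0}$. The antilinear map
$j(a)=J\bar a$ of $V$ is parallel. The bundle $V$ descends to a holomorphic
bundle $A$ on $Z$ with
\begin{equation}
0\to\cO\stackrel{\varepsilon}{\longrightarrow}A\to TZ\to0\ ,
\label{atiyah}
\end{equation}
and $A$ restricts to $\cO(1)^{2n+2}$ on each twistor line.

Two consequences of (iii) will be used repeatedly. First, a vector field $X$
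carried along by the flow of $I\xi$ obeys $\nabla_{I\xi}X=IX$. Hence
\begin{equation}
\mbox{parallel transport around an orbit of $I\xi$ is $-1$}\ .
\label{minus}
\end{equation}
Second, $R$ has no $(2,0)$ part, so the Bianchi identity reads
\begin{equation}
R(a,\bar b)c=R(c,\bar b)a\ ,\qquad a,b,c\in V\ .
\label{bianchi}
\end{equation}
In particular, if $S\subset V$ is a parallel sub-bundle, then
\begin{equation}
R(a,\bar b)V\subset S\quad\mbox{for all } a\in S,\ b\in V\ .
\label{basic}
\end{equation}

From now on $Z$ is assumed to admit a K\"ahler form $\omega$. Set
$l=\frac12c_1(L)$. By the Leray--Hirsch theorem,
\begin{equation}
H^*(Z,\bR)=H^*(M,\bR)\oplus l\,H^*(M,\bR)\ ,
\end{equation}
and $\sigma^*$ is $+1$ on the first summand and $-1$ on the second. The class of
the K\"ahler form $\omega-\sigma^*\omega$ is therefore a positive multiple of
$l$. Thus $L$ is ample, and $Z$ is Fano. In particular $Z$ is simply connected
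and rationally connected. The primitive cohomology is isomorphic to
$H^*(Z)/lH^*(Z)$, on which $\sigma^*$ acts trivially. Since $\sigma^*$ exchanges
$H^{p,q}$ and $H^{q,p}$, we find
\begin{equation}
H^{p,q}(Z)=0\quad\mbox{for } p\neq q\ .
\label{pure}
\end{equation}

We shall use the following result of Pantilie \cite{pan}.

\begin{theorem}
If the twistor space of $M$ is Fano, then either $b_2(M)=0$ or
$M=Gr_2(\bC^{n+2})$.
\label{pantilie}
\end{theorem}

Suppose that $b_2(M)=0$. Then $\mathrm{Pic}(Z)\cong\bZ$. As $L$ has degree two on
a twistor line, it is either a generator or the square of one. In the second case
$Z=\bC P^{2n+1}$ by \cite{ko}, the twistor lines are the $\sigma$-invariant
lines, and $M=\bH P^n$. We call $M$ \emph{prime} if $Z$ is K\"ahler and $L$
generates $\mathrm{Pic}(Z)$. Only prime manifolds remain to be considered. For
them $c_1(L)$ is indivisible, so $\cU$ is simply connected.

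\section{Irreducibility of the Swann bundle}

The aim of this section is to prove:

\begin{theorem}
If $M$ is prime, then the holonomy algebra of $\nabla$ acts irreducibly on the
complex vector space $V_u$, $u\in\cU$.
\label{irred}
\end{theorem}

\no Suppose not. Since $\cU$ is simply connected, there is a parallel complex
sub-bundle $0\neq S\neq V$. The bundles $S\cap jS$ and $S+jS$ are parallel and
$j$-invariant. So we may assume that either $jS=S$ or $V=S\oplus jS$. In each
case we shall find a non-zero quotient of $V$ which is flat on a simply
connected submanifold invariant under $I\xi$. This contradicts (\ref{minus}).

Consider first the case $jS=S$. Because $\nabla$ is torsion-free, $S$ is
holomorphic and integrable. By (\ref{euler}) it is invariant under $\xi$ and
$I\xi$, so it descends to a sub-bundle $A_S$ of $A$. We claim that
$\varepsilon\in S$ at some point $u$. Otherwise $A_S$ embeds in $TZ$ as an
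integrable sub-bundle. Its normal bundle has rank less than $2n+1$ and first
Chern class $c_1(A/A_S)$. This class is a positive multiple of $l$, since
$A/A_S$ is ample on twistor lines. Bott's vanishing theorem \cite{bott} says that
the Chern monomials of the normal bundle of a holomorphic foliation on a compact
K\"ahler manifold vanish in complex degrees above its rank. Hence $l^{2n+1}=0$,
which is absurd.

Let $S_\bR\subset T\cU$ be the real distribution underlying $S$. By
(\ref{basic}) and the $J$-invariance of $R$, the curvature of $T\cU/S_\bR$
vanishes when contracted with $S_\bR$. Therefore $\nabla$ induces a connection
$\nabla'$ on the tangent bundle of the local leaf space at $u$. The field $\xi$
projects to a field $\xi'$ which preserves $\nabla'$, has
$\nabla'\xi'=\mathrm{id}$, and vanishes at the image of $u$. At that point the
curvature of $\nabla'$ and all its covariant derivatives are invariant under
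scalar dilations of the tangent space, so they vanish. By analyticity $V/S$ is
flat on all of $\cU$. This is the required contradiction.

Now let $V=S_1\oplus S_2$ with $S_2=jS_1$. Let $\Pi_1,\Pi_2$ be the corresponding
projections of $T\cU$, and put $\varepsilon_i=\Pi_i\varepsilon$. These are
holomorphic vector fields with $\nabla\varepsilon_i=\Pi_i$ on $V$. The sets
$\hat Y_i=\{\varepsilon_i=0\}$ are thus disjoint complex submanifolds of
codimension $n+1$, and the holomorphic tangent bundle of $\hat Y_1$ is $S_2$.
They are the preimages of submanifolds $Y_i\subset Z$. Define
\begin{equation}
\zeta=I(\Pi_1-\Pi_2)\xi\ .
\end{equation}
The endomorphism $\nabla\zeta=I(\Pi_1-\Pi_2)$ is parallel and commutes with $I$
and $J$. So $\zeta$ preserves the hyper-complex structure, and hence $\nabla$. It
projects to a real holomorphic vector field on $Z$ with zero set $Y_1\cup Y_2$.
This set is not empty, since the Euler number of $Z$ is positive by (\ref{pure}).

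On $\hat Y_1\cup\hat Y_2$ we have $\zeta=\mp I\xi$, so the flow of $\zeta$ at
time $\pi$ fixes these points. Its derivative there is the product of the
parallel transport (\ref{minus}) and $\exp(\pi\nabla\zeta)=-1$, which is the
identity. An affine map is determined by its one-jet at a point. Hence $\zeta$
generates a circle action, and this extends to an action of $\bC^*$ on $Z$. All
normal weights along $Y_1$ have one sign, and all those along $Y_2$ have the
other. By the Bia\l ynicki-Birula decomposition \cite{bb}, $Z\setminus Y_2$
retracts onto $Y_1$. Therefore
\begin{equation}
\pi_1(\hat Y_1)=\pi_1(\cU\setminus\hat Y_2)=\pi_1(\cU)=1\ .
\end{equation}
But $V/S_2$ is flat along $\hat Y_1$ by (\ref{basic}). This again contradicts
(\ref{minus}), and the theorem is proved.

\section{Symmetries and holonomy}

The automorphisms of a quaternionic manifold need not preserve a metric, as
$\bH P^n$ shows. For prime manifolds, however, we have:

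\begin{theorem}
If $M$ is prime, then $G$ is compact.
\label{compact}
\end{theorem}

\no To see this, choose $p$ with $L^p$ very ample and put $E=H^0(Z,L^p)^*$. The
natural map $\phi:\cU\to E\setminus\{0\}$ is $G$-equivariant and is a finite
covering of the punctured cone over $Z$. By (i), $G$ is the identity component of
the centralizer of $\sigma$ in $\mathrm{Aut}(Z)$, so it is closed in $PGL(E)$.
If it is not compact, there are $g_i\in G$ and $\lambda_i>0$ such that
$\lambda_ig_i$ converges to an endomorphism $B\neq0$ of $E$ which is not
invertible.

Each $\lambda_ig_i$ is covered by a hyper-complex automorphism of $\cU$, namely
$g_i$ followed by a dilation. On a small ball on which $B\circ\phi\neq0$, a
subsequence of these maps converges smoothly to a map $f$ with
$\phi\circ f=B\circ\phi$. The differential $df$ commutes with $I$ and $J$. So
the symmetric tensor $\beta=\nabla df$ satisfies
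\begin{equation}
IJ\beta(X,X')=\beta(IX,JX')=JI\beta(X,X')\ ,
\end{equation}
and vanishes. Thus $\ker df$ is parallel. It is not zero, because the image of
$f$ lies in the proper analytic subset $\phi^{-1}(\mathrm{im}\,B)$, and it does
not contain $\xi$. The holonomy algebra of an analytic connection is unchanged
by restriction to a ball. This contradicts Theorem \ref{irred}.

Next we recall some facts about a circle in $G$ and the action of $\bC^*$ on $Z$
which it generates \cite{bb,as}. The normal bundle of a fixed component $Y$
splits into parts $N_+$ and $N_-$ of positive and negative weight. We set
$r(Y)=\mathrm{rank}\,N_-$. Then $Z$ is a disjoint union of locally closed affine
bundles over the fixed components, of codimensions $r(Y)$, and
\begin{equation}
b_i(Z)=\sum_Y b_{i-2r(Y)}(Y)\ .
\label{betti}
\end{equation}
Exactly one component, the source, has $r(Y)=0$. The weight of $L$ is strictly
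larger on the source than on any other component. The equivariant Euler
characteristic of an equivariant bundle $F$ is
\begin{equation}
\chi_t(Z,F)=\sum_Y(-1)^{r(Y)}\,
\chi_t\big(Y,F\otimes\det N_-\otimes\mathrm{Sym}\,N_-\otimes
\mathrm{Sym}\,N_+^*\big)\ ,
\label{lef}
\end{equation}
where both sides are Laurent series in $t^{-1}$.

We apply this to $F=TZ=\Omega^{2n}\otimes L^{n+1}$. By the Akizuki--Nakano
theorem $H^q(Z,TZ)=0$ for $q\geq2$. So the subspace $\g{g}_i\subset\g{g^c}$ of
weight $i$ satisfies
\begin{equation}
\dim\g{g}_i\ \geq\ \mbox{the coefficient of $t^i$ in }\chi_t(Z,TZ)\ .
\label{lower}
\end{equation}
Let $L$ have weight $w'$ on a component $Y$ other than the source, and let
$-a_1,\ldots,-a_r$ be the weights of $N_-$. By (\ref{smooth}), the weights of $W$
are symmetric under $i\mapsto w'-i$. No weight of $TZ|_Y$ therefore exceeds
$w'+\max a_i$, and the term of $Y$ in $\chi_t(Z,TZ)$ has degree at most
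\begin{equation}
w'+\max a_i-\sum a_i\ \leq\ w'\ .
\label{degree}
\end{equation}
The last inequality is strict unless $r=1$. If $r=1$ and $w'>0$, the part of
$TZ|_Y$ of weight $w'+a_1$ is smoothly isomorphic to $N_-^*\otimes L$. The
coefficient of $t^{w'}$ in this term is then $-\chi(Y,L)$.

\begin{theorem}
Let $M$ be prime with $G\neq\{1\}$. If $n\leq3$, or if a maximal torus of $G$ has
only isolated fixed points on $Z$, then $M$ is a Wolf space.
\label{symm}
\end{theorem}

\no The proof has three steps. Let $H$ be a maximal torus of the compact group
$G$, and fix a rational Weyl-invariant inner product on its weights. Among the
weights of $H$ on the fibres of $L$ over fixed points choose one, $\mu$, of
greatest length. A torus acts trivially on a connected projective manifold if
all its fixed point weights on an ample line bundle agree. So $\mu\neq0$.
Consider the circle in $H$ in the direction of $\mu$, with source $Y$, and let
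$w>0$ be its weight on $L|_Y$. By the choice of $\mu$, every $H$-fixed point of
$Y$ has weight $\mu$. Hence $H$ fixes $Y$ pointwise.

\medskip
{$\bullet$} \emph{The source is a point and $\mu$ is a root.} By (\ref{smooth}),
the weights of $TZ|_Y$ lie between $0$ and $w$, we have $\dim Y\leq n$, and the
part $N$ of weight $w$ is smoothly and $H$-equivariantly
\begin{equation}
N\cong L\oplus(\Omega^1_Y\otimes L)\ .
\end{equation}
By (\ref{degree}) only the source contributes to the coefficient of $t^w$, so
(\ref{lower}) gives $\dim\g{g}_w\geq\chi(Y,N)$. Restriction to $Y$ embeds
$\g{g}_w$ in $H^0(Y,N)$, because all higher Taylor coefficients normal to $Y$
have smaller weight. As $H$ acts on $N$ by $\mu$, the space $\g{g}_w$ lies in the
$\mu$-weight space of the reductive algebra $\g{g^c}$. Thus
\begin{equation}
\chi(Y,N)\leq\dim\g{g}_w\leq1\ .
\label{one}
\end{equation}

Suppose that $1\leq\dim Y\leq3$. The source is dominated by an open subset of
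$Z$, so it is rationally connected. By (\ref{pure}) and (\ref{betti}) it has
$b_2=1$ and $b_3=0$. Hence it is Fano. If $Y=\bC P^d$ and $L=\cO(e)$, then
\begin{equation}
\chi(Y,N)=(d+1)\,h^0(\cO(e-1))\geq2\ .
\end{equation}
Otherwise $Y$ is a threefold, and its index $\iota$ and degree $c_1^3$ are
$(3,54)$, $(2,40)$ or $(1,22)$ \cite{ip}. Write $c_1(L|_Y)=xc_1$, where
$x\geq1/\iota$. The Riemann--Roch theorem and $c_1c_2=24$ give
\begin{equation}
\chi(Y,N)=x\left[c_1^3\left(\tfrac23x^2+\tfrac12x+\tfrac13\right)-16\right]\ .
\end{equation}
At $x=1/\iota$ this equals $5$, $7$ and $17$ respectively, and it increases with
$x$. All these values contradict (\ref{one}). So under either hypothesis of the
theorem $Y$ is a point $z$. Then $\chi(Y,N)=1$, and $\mu$ is a root by
(\ref{one}).

\medskip
{$\bullet$} \emph{There are at least $2n$ vector fields of weight one.} We may
now parametrize the circle by the coroot $\mu^\vee$, so that $w=2$. The weights
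of $W_z$ are positive integers and are symmetric under $i\mapsto2-i$. Hence they
all equal one. By (\ref{betti}) there is exactly one fixed component $Y'$ with
$r(Y')=1$. The closure of its stratum is the only divisor in the complement of
the open stratum $\bC^{2n+1}$. It therefore generates $\mathrm{Pic}(Z)$ and
belongs to $|L|$. It follows that $N_-\cong L|_{Y'}$ as line bundles.

Compare the coefficients of $t^{-1}$ in (\ref{lef}) for $F=\cO$. The left side
gives zero and the source gives $2n$. Components with $r\geq2$ give nothing. So
$N_-$ has weight $-1$ on $Y'$, and
\begin{equation}
\chi(Y',L)=2n\ .
\end{equation}
Now take the coefficient of $t$ for $F=TZ$. The source contributes
$W_z\oplus(L_z\otimes W_z^*)$, of dimension $4n$. On the other components
$w'\leq1$. By (\ref{degree}) and the remark after it, only $Y'$ can contribute,
and it contributes $0$ or $-\chi(Y',L)$. Thus $\dim\g{g}_1\geq2n$.

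\medskip
{$\bullet$} \emph{The twistor space is homogeneous.} Vector fields of
non-positive weight vanish at $z$. Suppose that the root vector of a root
$\alpha$ with $\alpha(\mu^\vee)>0$ also vanished at $z$. Then the
$\g{sl(2)}$ of $\alpha$ would act on the line $L_z$, forcing
$\mu(\alpha^\vee)=0$, which is false. So the sum of the $\g{g}_i$ with $i>0$
injects into $T_zZ$. By the second step it is all of $T_zZ$. The orbit of $z$
under $\mathrm{Aut}(Z)^0$ is open, and it is compact because its stabilizer is
parabolic. Hence it is $Z$, and the compact form $G$ is transitive as well.

The action is effective, so $G$ is simple. No root but $\mu$ has
$\alpha(\mu^\vee)\geq2$, so $\mu$ is a long root and can be taken to be the
highest root. The twistor line through $z$ is an orbit of the stabilizer of
$\pi(z)$, and its tangent line at $z$ has weight $\mu$. The complexified Lie
algebra of that stabilizer is therefore $\g{g}_{-2}\oplus\g{g}_0\oplus\g{g}_2$.
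This is Wolf's description \cite{wolf} of the Wolf space of $G$ and of its
twistor fibration, and Theorem \ref{symm} follows.

\medskip
To determine the holonomy we need two classification results. The first is due
to Cartan \cite{kn}: an irreducible complex Lie algebra
$\g{h}\subset\g{gl}(V_u)$ whose second prolongation
\begin{equation}
\g{h}^{(2)}=(S^3V_u^*\otimes V_u)\cap(S^2V_u^*\otimes\g{h})
\end{equation}
is non-zero is one of $\g{gl}$, $\g{sl}$, $\g{csp}$ and $\g{sp}$. The second is
the main theorem of \cite{oai}: a smooth projective contact Fano manifold of
dimension at least three is the adjoint variety of a simple Lie algebra. With
these we show:

\begin{theorem}
Let $M$ be a compact connected quaternionic manifold of dimension $4n\geq8$
whose twistor space admits a K\"ahler metric. Then either $M$ is a Wolf space
with its standard quaternionic structure, or the Obata connection of its Swann
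bundle has holonomy $SL(n+1,\bH)$.
\label{main1}
\end{theorem}

\no We may assume that $M$ is prime. Let $\g{h}\subset\g{sl}(V_u)$ be the
complexified holonomy algebra. It is irreducible by Theorem \ref{irred}, so we
can choose $u$ with $R_u\neq0$. For $a,b,c\in V_u$ the vector $R(a,Jb)c$ is
symmetric in $a,c$ by (\ref{bianchi}), and in $a,b$ by the $J$-invariance of $R$.
Hence $\g{h}^{(2)}\neq0$, and $\g{h}$ is $\g{sl}(V_u)$ or $\g{sp}(V_u)$.

In the first case the holonomy is $SL(n+1,\bH)$. In the second, $\cU$ carries a
parallel holomorphic symplectic form $\Omega$. By (\ref{euler}) it is homogeneous,
so $\iota_\varepsilon\Omega$ defines a contact structure on $Z$. Then $Z$ is an
adjoint variety. A maximal torus of its automorphism group has only isolated
fixed points, and Theorem \ref{symm} shows that $M$ is a Wolf space.

\section{Twelve-dimensional manifolds}

Let $M$ be prime with $n=3$. In view of Theorem \ref{symm} we look for a
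holomorphic vector field on $Z$. We shall estimate
\begin{equation}
\tau=\chi(Z,TZ)=h^0(TZ)-h^1(TZ)
\end{equation}
in terms of the integer $k=p_1(Q)^3[M]$. Since $\pi^*p_1(Q)=4l^2$ and $l$ has
degree one on the fibres, $k=64\,l^7$ is positive.

The Kodaira vanishing theorem gives
\begin{equation}
\chi(L^{-2})=\chi(L^{-1})=0\ ,\qquad\chi(\cO)=1\ ,\qquad\chi(L)=h^0(L)\ .
\label{van1}
\end{equation}
We also have
\begin{equation}
\chi(A\otimes L^{-1})=\chi(A\otimes L^{-2})=0\ .
\label{van2}
\end{equation}
To see this, note that $A\cong A^*\otimes L$ as smooth bundles, by
(\ref{smooth}) and (\ref{atiyah}). The first number is therefore
$\chi(\cO)+\chi(\Omega^1)$, which vanishes by (\ref{pure}). The second is equal
both to $\chi(TZ\otimes L^{-2})$ and to $\chi(\Omega^1\otimes L^{-1})$. The
bundles $TZ\otimes L^{-2}$ and $TZ\otimes L^{-3}$ are negative on twistor lines,
so they have no sections. Serre duality and the Akizuki--Nakano theorem then give
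\begin{equation}
\chi(TZ\otimes L^{-2})=-h^1(TZ\otimes L^{-2})\leq0\ ,\qquad
\chi(\Omega^1\otimes L^{-1})=h^6(\Omega^1\otimes L^{-1})\geq0\ .
\end{equation}
So both vanish.

By (\ref{smooth}) the Chern roots of $A$ can be written as $l\pm y_i$,
$i=1,\ldots,4$. Put $q_j=\sum_iy_i^{2j}$. The $\hat A$-class of $Z$ is
\begin{equation}
\hat A=\exp\left(-\frac{s_2}{24}+\frac{s_4}{2880}-\frac{s_6}{181440}\right),
\end{equation}
where the power sums of the Chern roots are
\begin{equation}
s_2=8l^2+2q_1\ ,\quad s_4=8l^4+12l^2q_1+2q_2\ ,\quad
s_6=8l^6+30l^4q_1+30l^2q_2+2q_3\ .
\end{equation}
Define two odd polynomials of degree seven by
\begin{equation}
P(x)=\int_Ze^{xl}\hat A\ ,\qquad
F(x)=\int_Z\Big(8+q_1+\frac{q_2}{12}+\frac{q_3}{360}\Big)e^{xl}\hat A\ .
\end{equation}
The Riemann--Roch theorem says that $\chi(L^i)=P(2i+4)$ and
$\chi(A\otimes L^i)=F(2i+5)$. So (\ref{van1}) and (\ref{van2}) become
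\begin{equation}
P(2)=F(1)=F(3)=0\ ,\quad P(4)=1\ ,\quad P(6)=h^0(L)\ ,\quad F(5)=\tau+1\ .
\label{values}
\end{equation}

We introduce the numbers
\begin{equation}
v=l^7\ ,\qquad a=l^5q_1\ ,\qquad b=l^3q_1^2\ ,\qquad c=l^3q_2\ .
\end{equation}
The coefficients $P_i$ and $F_i$ of $x^i/i!$ are
\begin{align}
P_7&=v\ , & P_5&=-\frac v3-\frac a{12}\ , &
P_3&=\frac{7v}{120}+\frac{23a}{720}+\frac{b}{288}+\frac{c}{1440}\ ,\\
F_7&=8v\ , & F_5&=8P_5+a\ , & F_3&=8P_3-\frac a3+\frac{c-b}{12}\ .
\end{align}
The following combinations of (\ref{values}) do not involve $P_1$ and $F_1$:
\begin{align}
1&=P(4)-2P(2)=\tfrac{16}{5}P_7+8P_5+8P_3\ ,\label{e1}\\
0&=F(3)-3F(1)=\tfrac{13}{30}F_7+2F_5+4F_3\ ,\label{e2}\\
h^0(L)-4&=P(6)-4P(4)+5P(2)=\tfrac{128}{3}P_7+32P_5=32v-\tfrac83a\ ,\label{e3}\\
\tau+1&=F(5)-5F(3)+10F(1)=\tfrac{40}{3}F_7+16F_5=64v+\tfrac{16}3a\ .\label{e4}
\end{align}
Equations (\ref{e1}) and (\ref{e2}) read $5b+c=180(1-v)+74a$ and
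$b-c=12(1-v)+6a$. Hence
\begin{equation}
b=32(1-v)+\tfrac{40}{3}a\ ,\qquad c=20(1-v)+\tfrac{22}{3}a\ .
\label{bc}
\end{equation}
Equations (\ref{e3}) and (\ref{e4}) give
\begin{equation}
\tau=2k+7-2h^0(L)\ ,
\label{tau}
\end{equation}
so $\tau$ is odd. If we put $m=k-\tau-1$, then $v=k/64$ and $a=-3m/16$.

The real $(2,2)$ class $q_1-(a/v)l^2$ is annihilated by $l^5$. Since $b_2(Z)=1$,
it is annihilated by $l^4$ too, and so it is primitive. The Hodge--Riemann
relations give $a^2\leq vb$. By (\ref{bc}) this is
\begin{equation}
9m^2+10km+2k^2\leq128k\ .
\label{hodge}
\end{equation}

Suppose now that $M$ is not a Wolf space. Then $h^0(TZ)=0$ by Theorem
\ref{symm}. So $\tau\leq-1$ and $m\geq k$, and (\ref{hodge}) implies
$21k\leq128$, that is $k\leq6$. If $\tau=-3$, then (\ref{hodge}) becomes
$21k^2-72k+36\leq0$, so $k\leq2$. If $\tau\leq-5$, it implies
$21k^2-16k+144\leq0$, which has no solution. Together with Theorem
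\ref{pantilie} this proves:

\begin{theorem}
Let $M$ be a compact connected quaternionic twelve-manifold whose twistor space
admits a K\"ahler metric. If $p_1(Q)^3[M]\geq7$, then $M$ is $\bH P^3$,
$Gr_2(\bC^5)$ or $\widetilde{Gr}_4(\bR^7)$ with its standard quaternionic
structure. If $M$ is not one of these, then its automorphism group is finite and
its invariants are as in the last two rows of Table 1.
\label{main2}
\end{theorem}

\begin{center}
\begin{tabular}{||c|c|c|c||}
\hline\hline
$M$ & $k=p_1(Q)^3$ & $h^0(L)$ & $\chi(TZ)$\\ \hline\hline
$\bH P^3$ & $64$ & $36$ & $63$\\ \hline
$Gr_2(\bC^5)$ & $35$ & $24$ & $24$\\ \hline
$\widetilde{Gr}_4(\bR^7)$ & $28$ & $21$ & $21$\\ \hline
not excluded & $1,\ldots,6$ & $k+4$ & $-1$\\ \hline
not excluded & $1,2$ & $k+5$ & $-3$\\ \hline\hline
\end{tabular}

\vspace{3mm}
Table 1: Quaternionic twelve-manifolds with K\"ahler twistor space.
\end{center}

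The remaining cases can be distinguished topologically from the Wolf spaces. We
set $e=lq_1^3$, $f=lq_1q_2$ and $g=lq_3$. In view of (\ref{bc}), the equations
$P(2)=0$ and $F(1)=0$ become
\begin{align}
35e+21f+4g&=9888(1-v)+5464a\ ,\\
5e-9f+4g&=288(1-v)+144a\ .
\end{align}
The Euler number of $Z$ is
\begin{equation}
2\chi(M)=c_7(A)=8v-6a+2(b-c)-\tfrac13(e-3f+2g)\ .
\end{equation}
These three equations give $e=2\chi(M)-8+192(1-v)+\frac{320}{3}a$. Since
$\pi^*p_1(M)=4l^2+2q_1$, every prime twelve-manifold satisfies
\begin{equation}
p_1(M)^3=64v+96a+48b+8e=16\chi(M)+3008-47k-298m\ .
\label{pont}
\end{equation}

As a check, take $\widetilde{Gr}_4(\bR^7)$, which has $\chi=6$. The Pontryagin
class $p$ and the Euler class $\eta$ of its tautological bundle obey $\eta^2=p^2$
and $p\eta^2=0$, and $p_1(M)=-p$. So $p_1(M)^3=0$. This agrees with (\ref{pont})
for $k=28$ and $m=6$.

In the last two rows of Table 1, on the other hand, $k\leq6$ and $m\leq6$. There
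(\ref{pont}) gives $p_1(M)^3>0$. Rational Pontryagin classes are topological
invariants \cite{nov}, so such a manifold is not homeomorphic to
$\widetilde{Gr}_4(\bR^7)$. It is not homeomorphic to $Gr_2(\bC^5)$, because
$b_2(M)=0$. Nor is it homeomorphic to $\bH P^3$: in that case $w_2(Q)$ would
vanish, $Z$ would be the projectivization of a rank two bundle with trivial
determinant, and $L$ would be a square. We conclude:

\begin{theorem}
A quaternionic manifold which has a K\"ahler twistor space and is homeomorphic
to a twelve-dimensional Wolf space is isomorphic to that Wolf space.
\label{main3}
\end{theorem}

\section{Conclusions}

We have shown that a compact quaternionic manifold with K\"ahler twistor space
is a Wolf space whenever the holonomy of its Swann bundle is reduced in any way.
In dimension twelve the same conclusion follows from a single inequality on a
characteristic number, or from the homeomorphism type alone. These statements
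apply to every compact QKT manifold, homogeneous or not, whatever its torsion.

The question of the introduction remains open in two respects. In dimension
twelve one has still to exclude the last two rows of Table 1. The twistor space
would then be a Fano sevenfold of index four with $c_1(L)^7\leq12$, with no
vector fields, and with cohomology only in the types $(p,p)$. We know of no such
manifold. In higher dimensions one has to exclude the holonomy $SL(n+1,\bH)$.
There $\chi(TZ)$ involves more characteristic numbers, and the method of section
five has not given us a lower bound for it.

\end{document}
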